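\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\di}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\renewcommand{\SS}{\mathcal S}
\newcommand{\sh}{\mathbf s}
\newcommand{\pr}{\operatorname{prec}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sharp probabilistic universality]{The sharp form of Probabilistic Universality for H\'enon attractors}
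\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyubich and Martens proved that in the Cantor attractor of a strongly dissipative, infinitely renormalizable H\'enon-like map, all but a fraction $\theta^n$ of the pieces of level $n$ have one-dimensional geometry up to an error $\theta^n$, for some $\theta<1$. We show that this holds for large $n$ exactly when $\theta>2^{-1/(1+D)}=0.6372\ldots$, where $D$ is the dimension of the Feigenbaum attractor. This follows from an asymptotic count of the bad pieces. Among the $2^n$ pieces, those whose error exceeds a fixed threshold are only linear in number, and they obey a universal law in which the map appears through its average Jacobian alone. This answers a question of Lyubich and Martens. We also compute, for every $\theta\in(0,1)$, the growth rate of the number of pieces whose error exceeds $\theta^n$.
\end{abstract}

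\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Feigenbaum \cite{F1} and Coullet and Tresser \cite{CT} discovered that the attractor of a unimodal map at the end of a period doubling cascade has a universal microscopic geometry. In dimension two the situation is more delicate. De Carvalho, Lyubich and Martens \cite{CLM} showed that the renormalizations of a strongly dissipative H\'enon map converge to the one-dimensional fixed point, and yet its attractor is not smoothly equivalent to the one-dimensional attractor. For almost every value of the average Jacobian it even has unbounded geometry \cite{HLM}. The renormalization theory has been extended to other combinatorics \cite{H} and beyond the perturbative setting \cite{Y}.

Lyubich and Martens \cite{LM} proved that the one-dimensional geometry is nevertheless seen with high probability. Their theorem bounds the measure of the bad spots from above, at an unspecified exponential rate. Prompted by experiments of Feigenbaum, they asked whether the statistics of the bad spots follow a universal law of their own \cite[Appendix, Problem I]{LM}. In this paper we find that law, and with it the optimal rate.

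\medskip

Here is the setting. Let
$$F(x,y)=(f(x)-\epsilon(x,y),\,x)$$
be an infinitely renormalizable, real analytic H\'enon-like diffeomorphism of period doubling type, with $\epsilon$ small as in \cite{CLM,LM}. It acts as the adding machine on a Cantor attractor $\OO_F$, which has a unique invariant probability measure $\mu$. The {\it average Jacobian} is
$$b=\exp\int\log\Jac F\,d\mu\in(0,1).$$
The $n^{th}$ renormalization cycle cuts $\OO_F$ into $2^n$ {\it pieces} of equal measure. (For us a piece is always a subset of $\OO_F$.) They form the collection $\BB^n$. Each $B\in\BB^n$ is the union of two pieces $B_0,B_1\in\BB^{n+1}$. Let $B^*,B_0^*,B_1^*$ be the corresponding pieces of the degenerate renormalization fixed point $F_*$, and let $s_i^*$ be the vertical size of $B_i^*$ divided by that of $B^*$. We measure the deviation from universal geometry as in \cite[\S7.1]{LM}.

\begin{defn}\label{defprec}
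Let $A$ be an orientation preserving similarity of the plane such that the horizontal projection of $A(B)$ has convex hull $[0,1]$. Let $\delta$ be the vertical size of $A(B)$, and let $s_0,s_1$ be the least numbers with $A(B_0)\subset[0,s_0]\times\R$ and $A(B_1)\subset[1-s_1,1]\times\R$. The {\it precision} of $B$ is
$$\pr(B)=\inf_A\max\{\delta,\ |s_0-s_0^*|,\ |s_1-s_1^*|\}.$$
\end{defn}

Let $\SS_n(\eps)$ consist of the pieces in $\BB^n$ with precision at most $\eps$. The other pieces are called {\it bad}, and $N_n(\eps)$ is their number. Thus
$$\mu(\SS_n(\eps))=1-2^{-n}N_n(\eps).$$
The main theorem of \cite{LM} provides some $\theta<1$ with
\begin{equation}\label{PU}
\mu(\SS_n(\theta^n))\ge1-\theta^n .
\end{equation}
Let $\si=0.3995\ldots$ be the universal scaling factor and let $D=0.53804\ldots$ be the Hausdorff dimension of the one-dimensional attractor, see \cite{P}.

\begin{thm}[Optimal rate]\label{A}
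Put $\theta_*=2^{-1/(1+D)}=0.6372\ldots$. If $\theta_*<\theta<1$, then \eqref{PU} holds for all large $n$. If $0<\theta\le\theta_*$, then it fails for all large $n$.
\end{thm}

This is a consequence of an exact asymptotic count. Let $P(s)$ be the pressure function of the one-dimensional attractor (\S\ref{1D}), so that $P(D)=0$, and put $\chi=-P'(D)$.

\begin{thm}[Universal law for the bad pieces]\label{B}
There exist a non-increasing step function $N_*:(0,1)\to\{0,1,2,\dots\}$ and a constant $c_*>0$, both independent of $F$, with the following properties.
\begin{enumerate}
\item If $\eps$ is a point of continuity of $N_*$, then
$$N_n(\eps)=\frac{\log\si}{\log b}\,N_*(\eps)\,n+O(\log^2n).$$
\item If $\eps_n\to0$ and $\eps_n\ge\theta^n$ for some $\theta>e^{-\chi}$, then
$$N_n(\eps_n)\sim c_*\,\frac{\log\si}{\log b}\,\Big(n-\frac1\chi\log\frac1{\eps_n}\Big)\,\eps_n^{-D}.$$
\end{enumerate}
\end{thm}

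The function $N_*$ is explicit, see \S\ref{defects}. For example, it equals $1$ on $[0.04,\,0.25]$. So out of $2^n$ pieces, only about $n\log\si/\log b$ are wrong by more than ten percent. The condition on $\theta$ in (2) cannot be relaxed, since the main term vanishes at $\eps_n=e^{-\chi n}$. The next result covers all exponential thresholds.

\begin{thm}[Growth rate]\label{C}
For every $\theta\in(0,1)$,
$$\lim_{n\to\infty}\frac1n\log N_n(\theta^n)=\min_{0\le s\le D}\Big(P(s)+s\log\frac1\theta\Big).$$
In particular, $\mu(\SS_n(\theta^n))$ tends to $1$ exponentially fast if and only if $\theta>e^{P'(0)}$.
\end{thm}

From \cite{LM} we take the idea of cutting the renormalization tower at a height comparable to $\log n$. We do not use the pushing-up machinery or the main theorem of that paper. Our proof rests on the convergence of renormalization from \cite{CLM} and on two further ingredients. One is a description of how the first $O(n)$ iterates of $F$ fold the attractor near its tip. The other is an explicit rate, $4^{-k}$, for the convergence of renormalization modulo M\"obius changes of variable. It is derived from Lanford's computer-assisted enclosure of the fixed point \cite{Lan} by a short numerical calculation, which is written out in \S\ref{speed}. The constant $c_*$ comes from Lalley's renewal theorem \cite{Lal}.

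An informal account of the argument is given in \S\ref{out}. The notation is listed in the Nomenclature.

\section{Outline}\label{out}

The renormalization $F_k$ is one-dimensional up to an error which is exponentially small in $2^k$. Given $n$, we choose $\kappa$ with $2^\kappa\asymp n$ so that this error, for $k\ge\kappa$, is invisible on pieces of level $n$. Each piece of $\BB^n$ is the image of a piece of $F_\kappa$ under a map $\Psi$, which is a rescaling followed by an iterate $F^j$ with $0\le j<2^\kappa$.

The pieces of $F_\kappa$ lie along a parabola $y\mapsto(1-y^2,y)$. Up to factors polynomial in $n$, the map $\Psi$ acts like $(x,y)\mapsto(x,b^jy)$, so it squeezes the parabola into a hairpin. Take a piece at distance about $\si^l$ from the tip. If $b^j\ll\si^l$, its image has the proportions of its projection to the $x$-axis. This is what happens in dimension one, and the piece is good. If $b^j\gg\si^l$, the image still has the proportions of the projection to the $y$-axis. The squaring, which a unimodal map performs in one step, has not yet taken place.

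The piece therefore carries a {\it defect} during about $l\log\si/\log b$ iterates. The defect is the change in proportions caused by squaring. It is a universal number, comparable to the size of the piece relative to its distance from the tip. About $\eps^{-D}$ pieces have defect above $\eps$, and for most of them $l\approx n-\chi^{-1}\log(1/\eps)$. This explains Theorem \ref{B}.

There are also $O(\log n)$ transitional iterates, with $b^j$ close to $\si^l$. At these times a piece may pass through the sharp turn of the hairpin. A separate count shows that such events contribute only to the error term.

\section{Preliminaries}\label{prelim}

Implicit constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $F$. A word $w=w_0\dots w_{n-1}$ in the letters $0,1$ has length $|w|=n$, and is identified with the residue $\sum w_i2^i$ modulo $2^n$. A {\it triple} is a closed interval $T$ together with two disjoint closed subintervals $T_0,T_1$, each containing an endpoint of $T$. Its {\it shape} is
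$$\sh(T)=\big(|T_0|/|T|,\ |T_1|/|T|\big).$$
Shapes are compared in the maximum norm. A diffeomorphism $h$ with $|h''/h'|\le M$ changes the shape by $O(M|T|)$.

\subsection{The one-dimensional attractor}\label{1D}
We apply one affine change of variable to both coordinates, which does not affect precision, so that $F_*(x,y)=(g(x),x)$ with $g$ in Lanford's normalization:
$$g(x)=G(x^2),\qquad g(0)=1,\qquad g(1)=-\si,\qquad g(g(\si x))=-\si g(x).$$
Here $G$ is analytic with $G'<0$ on $[0,1]$, and $g'(1)=-1/\si$. On $I=[-\si,1]$ put $\la(x)=-\si x$ and $p=g^{-1}\circ\la$, with the positive branch of $g^{-1}$. Then $p(I)=[g(\si),1]$, where $g(\si)=0.7589\ldots$. We have $p''<0$ and $\si^2=p'(1)\le p'<0.2$, see \S\ref{data}.

The attractor $\OO_g$ of $g$ is the limit set of the contractions $\ga_0=p$ and $\ga_1=\la$, see \cite{F2} and \cite[Ch.~8]{Fa}. Let $\ga_w=\ga_{w_0}\circ\dots\circ\ga_{w_{n-1}}$, $I_w=\ga_w(I)$ and $J_w=I_{w-1}$. The horizontal and vertical projections of the piece of $F_*$ with address $w$ have convex hulls $I_w$ and $J_w$. We regard them as triples, with subintervals $I_{w0},I_{w1}$ and $J_{w0},J_{w1}$. So the universal ratios in Definition \ref{defprec} are $\sh^*=\sh(J_w)$.

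The nonlinearities $\ga_w''/\ga_w'$ are uniformly bounded. Hence $|I_{uw}|\asymp|I_u||I_w|$, and both subintervals of $I_w$, as well as the gap between them, are comparable to $I_w$. We use the standard thermodynamic formalism \cite{Fa,R}. There is an analytic, convex, decreasing function $P$ with $P(0)=\log 2$ and $P(D)=0$ such that
\begin{equation}\label{press}
\sum_{|w|=k}|I_w|^s\asymp e^{kP(s)}\quad(0\le s\le1),\qquad \#\{w:|I_w|>t\}\lesssim t^{-D}\quad(t>0).
\end{equation}
The second count is over words of all lengths. The equilibrium state with parameter $s$ is ergodic, with Lyapunov exponent $\chi_s=-P'(s)$ and entropy $P(s)+s\chi_s$. Since $\si^2\le p'\le\si$ and $\si^3>1/16$, we have for $0\le s\le 1$
\begin{equation}\label{quarter}
e^{P(s)}\ge\si^s+\si^{2s}\ge2\cdot4^{-s},\qquad \log\tfrac1\si\le\chi_s\le\chi_0\le\tfrac32\log\tfrac1\si<\log4 .
\end{equation}

\subsection{H\'enon renormalization}
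Write the renormalizations of $F$ as $F_k(x,y)=(\phi_k(x,y),x)$, and let $\OO_k$ be their attractors. We need the following facts from \cite[\S3.5, Theorem 4.1, \S5]{CLM}.

\smallskip\noindent
{\bf(H1)} There are affine maps $\la_k\to\la$ and analytic functions $p_k$, given implicitly by $\phi_k(p_k(x,y),\la_ky)=\la_kx$, such that the maps
$$\psi_{k,0}(x,y)=(p_k(x,y),\la_ky),\qquad\psi_{k,1}(x,y)=F_k\circ\psi_{k,0}(x,y)=(\la_kx,p_k(x,y))$$
are diffeomorphisms near $\OO_{k+1}$, and $\psi_{k,0}\circ F_{k+1}=F_k^2\circ\psi_{k,0}$. The set $\OO_k$ is the disjoint union of $\psi_{k,0}(\OO_{k+1})$ and $\psi_{k,1}(\OO_{k+1})$. The sets $\OO_k$ converge to the attractor of $F_*$.

\smallskip\noindent
{\bf(H2)} There are a complex neighborhood $U$ of $I$ and $\beta<1$ such that, on $U\times U$, the functions $\phi_k(x,y)$ converge to $g(x)$ exponentially fast and $\di_y\phi_k=O(\beta^{2^k})$.

\smallskip
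We may assume $\beta\ge b$. After shrinking $U$ we also have $p_k\to p$ and $\di_yp_k=O(\beta^{2^k})$. Put
$$f_k=\phi_k(\cdot,0),\qquad\ga_{k,0}=p_k(\cdot,0),\qquad\ga_{k,1}=\la_k,$$
and let $c_k$ be the critical point of $f_k$. The conjugacy in (H1) reads
\begin{equation}\label{ren}
\la_k\big(\phi_{k+1}(x,y)\big)=\phi_k\big(\phi_k(\la_kx,p_k(x,y)),\,\la_kx\big).
\end{equation}
The piece of $F_k$ with address $w$, $|w|=n$, is
$$B_w(F_k)=\psi_{k,w_0}\circ\dots\circ\psi_{k+n-1,w_{n-1}}(\OO_{k+n}),$$
and $F_k$ maps it onto $B_{w+1}(F_k)$.

Let $\hat I$ be the closed $\eta$-neighborhood of $I$ in $\R$, for a small $\eta$, and let $Q=\hat I\times\hat I$. There is $k_0$ such that for $k\ge k_0$ we have $\OO_k\subset Q$, and the $\psi_{k,i}$ map $Q$ into itself, contracting the maximum norm by a factor $0.45$. The next lemma is a weak form of the universality theorem of \cite{CLM}. We include the argument because we need it on $Q$, with one derivative.

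\begin{lem}\label{jac}
For large $k$ we have $|\di_yp_k|\asymp b^{2^k}$ on $Q$, and $\|\di_yp_k\|_{C^1(Q)}=O(b^{2^k})$.
\end{lem}

\begin{proof}
We have $\Jac F_k=|\di_y\phi_k|$ and $\di_yp_k=-\la_k'\cdot(\di_y\phi_k/\di_x\phi_k)\circ\psi_{k,0}$. So it suffices to prove the same bounds for $\Jac F_k$. Differentiating \eqref{ren} gives
$$\Jac F_{k+1}=\rho_k\cdot(\Jac F_k\circ\psi_{k,0})\cdot(\Jac F_k\circ\psi_{k,1}),$$
where $\rho_k$ tends in $C^1(Q)$ to $g'(g(\si x))/g'(p(x))>0$. Since $\Jac F_{k_0}>0$ near $\OO_{k_0}$, iterating this identity shows that $\Jac F_k>0$ on $Q$ for large $k$. The Lipschitz constants $L_k$ of $\log\Jac F_k$ then satisfy $L_{k+1}\le0.9L_k+O(1)$, so they are bounded. Finally, $F_k$ is conjugate to a restriction of $F^{2^k}$, so the mean of $\log\Jac F_k$ over $\OO_k$ is $2^k\log b$.
\end{proof}

\section{Speed of Convergence}\label{speed}

The goal of this section is the following statement.

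\begin{prop}\label{rate}
There are real M\"obius maps $\zeta_k\to\mathrm{id}$ such that
$$\tilde\ga_{k,i}:=\zeta_k^{-1}\circ\ga_{k,i}\circ\zeta_{k+1}=\ga_i+O(4^{-k}),\qquad i=0,1,$$
on a complex neighborhood of $I$. Moreover, $\la_k(c_{k+1})=c_k+O(\beta^{2^k})$.
\end{prop}

We take $\hat I$ inside this neighborhood. As in \cite{CCR,JMS}, we write the linearized renormalization as an operator on vector fields,
$$\MM V=\la^*V+p^*V=-\si^{-1}\,V\circ\la+\frac{V\circ p}{p'}.$$
For all small $\eta$ it is a compact operator on the bounded holomorphic functions in the complex $\eta$-neighborhood of $I$. Its spectrum is well known numerically \cite{CCR}. We need a proof of the following bound.

\begin{prop}\label{gap}
The operator $\MM$ has exactly two eigenvalues with $|z|\ge1/4$, counted with algebraic multiplicity.
\end{prop}

\subsection{Numerical data}\label{data}
Lanford computed $G$ with rigorous error bounds \cite{Lan}. His expansion is reproduced in \cite{HS}, and an enclosure with over $400$ digits is proved in \cite{BOT}. We use only that
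\begin{align*}
G(1+y)={}&-0.399535-1.251454\,y+0.164908\,y^2+0.013825\,y^3\\
&-0.002833\,y^4+0.000178\,y^5+0.000007\,y^6-0.000002\,y^7+\sum_{k\ge8}G_ky^k,
\end{align*}
where the displayed coefficients are rounded to six decimals and $\sum_{k\ge8}|G_k|\,2.5^k<10^{-3}$.

Let $\nu=g''/g'$, and let $S=\nu'-\nu^2/2$ be the Schwarzian derivative of $g$. From $g\circ p=\la$ we get $p''=-(p')^2\,\nu\circ p$, and then by successive differentiation
\begin{equation}\label{der}
\begin{aligned}
(p^*V)'&=(V'+\nu V)\circ p,\\
(p^*V)''&=p'\cdot(V''+\nu V'+\nu'V)\circ p,\\
(p^*V)'''&=(p')^2\cdot(V'''+2SV'+S'V)\circ p,\\
(p^*V)^{(4)}&=(p')^3\cdot\big(V^{(4)}-2\nu V'''+2SV''+(3S'-4\nu S)V'+(S''-2\nu S')V\big)\circ p.
\end{aligned}
\end{equation}
Let $\xi=p(0)$ be the zero of $g$ in $I$, and let $p_1=p'(0)$. Evaluating the series gives $p'(-\si)=0.1903$ and
\begin{equation}\label{values}
\begin{gathered}
\xi=0.83237,\qquad p_1=0.17797,\qquad\nu(\xi)=0.82978,\\
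\nu'(\xi)=-2.2433,\qquad S(\xi)=-2.5876,\qquad S'(\xi)=3.967,
\end{gathered}
\end{equation}
each up to one unit in the last place.

Next we bound the coefficients in the last line of \eqref{der}. On $[0.575,1]$ the functions $-G'$, $G''$, $G'''$, $-G^{(4)}$, $G^{(5)}$ take values in
$$[1.251,1.384],\quad[0.288,0.330],\quad[0.082,0.114],\quad[0.067,0.077],\quad[0.017,0.022],$$
respectively. With $r_k=G^{(k)}/G'$, it follows that $r_2\in[-0.264,-0.208]$, and that the Schwarzian derivative $S_G$ of $G$ satisfies
\begin{align*}
S_G&=r_3-\tfrac32r_2^2\in[-0.2,-0.12],\\
S_G'&=r_4-4r_2r_3+3r_2^3\in[-0.11,0],\\
S_G''&=r_5-5r_2r_4-4r_3^2+17r_2^2r_3-9r_2^4\in[-0.16,0].
\end{align*}
Now $\nu=x^{-1}+2x\,r_2(x^2)$ and $S=-\frac32x^{-2}+4x^2S_G(x^2)$. So on $p(I)$
\begin{gather*}
0<\nu\le x^{-1}-0.416x,\qquad|S|\le1.5x^{-2}+0.8x^2,\\
0<S'\le3x^{-3}-0.96x,\qquad|S''|\le9x^{-4}+1.6+4.4x^2+2.56x^4 .
\end{gather*}
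These four upper bounds decrease with $x$, and $p'$ is decreasing as well. Evaluating at left endpoints, we obtain the following upper bounds.
\begin{equation}\label{coef}
\begin{array}{c|ccccc}
\text{value of }p&(p')^3&2|\nu|&2|S|&|3S'-4\nu S|&|S''-2\nu S'|\\ \hline
[\xi,1]&0.00564&1.72&5.44&22.6&32.2\\
{}[g(\si),\xi]&0.00691&2.01&6.14&30.8&44.5
\end{array}
\end{equation}

\subsection{Proof of Proposition \ref{gap}}
We deform $\MM$ to an operator of finite rank, a device familiar from computer-assisted proofs, see for instance \cite{BOT2}. Let $\Pi V$ be the cubic Taylor polynomial of $V$ at $0$, and put $\MM_t=\Pi\MM+t(1-\Pi)\MM$ for $0\le t\le1$. Suppose that $\MM_tV=zV$ with $|z|=1/4$. We will show that $V=0$.

Let $K_+$ and $K_-$ be the maxima of $|V^{(4)}|$ on $[0,1]$ and on $[-\si,0]$. Let $H$ be the cubic polynomial which agrees with $V$ to first order at $0$ and at $\xi$. At both of these points
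\begin{equation}\label{herm}
|V''-H''|\le\xi^2K_+/12,\qquad|V'''-H'''|\le\xi K_+/2 .
\end{equation}
The first bound follows from the interpolation estimate $|V-H|\le K_+x^2(x-\xi)^2/24$. The second holds because $H'''$ is the mean of $V'''$ over $[0,\xi]$ with density $6x(\xi-x)/\xi^3$.

The functions $zV$ and $\MM V$ have the same $3$-jet at $0$. By \eqref{der} this means that
\begin{equation}\label{sys}
\begin{aligned}
(z+\si^{-1})H(0)&=p_1^{-1}H(\xi),\\
(z-1)H'(0)&=(H'+\nu H)(\xi),\\
(z+\si)H''(0)&=p_1(H''+\nu H'+\nu'H)(\xi)+\om_2,\\
(z-\si^2)H'''(0)&=p_1^2(H'''+2SH'+S'H)(\xi)+\om_3,
\end{aligned}
\end{equation}
where, by \eqref{herm},
$$|\om_2|\le\tfrac1{12}\xi^2\big(|z+\si|+p_1\big)K_+,\qquad|\om_3|\le\tfrac12\xi\big(|z-\si^2|+p_1^2\big)K_+ .$$
Expanding $H$ about $\xi$ turns \eqref{sys} into a linear system for the four numbers $H^{(i)}(\xi)$. Its determinant is the characteristic polynomial $q$ of $\Pi\MM$ on cubic polynomials. Inserting \eqref{values} and applying Cramer's rule gives
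$$q(z)=(z+0.107)(z-0.161)(z-0.985)(z-4.676),\qquad H^{(i)}(\xi)=\frac{q_{i2}\,\om_2+q_{i3}\,\om_3}{q},$$
with the numerators below. All decimals in $q$, $q_{i2}$ and $q_{i3}$ are correct to within $0.001$.
{\small
$$
\begin{array}{c|l|l}
i&q_{i2}&q_{i3}\\ \hline
0&0.346(z-0.249)(z+0.076)(z+2.503)&0.096(z+0.093)(z+1.724)(z+2.503)\\
1&0.832(z-0.201)(z-0.574)(z-3.872)&0.346(z+0.565)(z-0.493)(z-4.025)\\
2&(z-0.225)(z-0.947)(z-4.858)&0.832(z+0.336)(z-0.957)(z-4.755)\\
3&-0.093(z-0.455)\cdot1\cdot(z-7.269)&(z+0.146)(z-1.063)(z-4.653)
\end{array}
$$}

For real $r,r'$ the quotient $|z-r|/|z-r'|$ is monotone in $\operatorname{Re}z$ on the circle $|z|=1/4$. So its maximum is attained at $z=\pm1/4$. This gives
$$|\om_2|\le0.18\,|z+0.107|\,K_+,\qquad|\om_3|\le0.58\,|z-0.161|\,K_+ .$$
Divide the three factors of each numerator by the three remaining factors of $q$, in the order written, and bound each quotient in the same way. For $i=0,1,2,3$ we get, respectively,
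\begin{align*}
|(z+0.107)\,q_{i2}/q|&\le0.12,\ 0.52,\ 1.19,\ 0.48,\\
|(z-0.161)\,q_{i3}/q|&\le0.19,\ 0.42,\ 1.38,\ 1.24 .
\end{align*}
Together with \eqref{herm}, this gives the first row of the next table of upper bounds, in units of $K_+$. The other rows follow from Taylor's formula, since $1-\xi<0.168$ and $\xi-g(\si)<0.075$.
$$
\begin{array}{c|cccc}
&|V'''|&|V''|&|V'|&|V|\\ \hline
\text{at }\xi&1.23&1.08&0.34&0.14\\
\text{on }[\xi,1]&1.40&1.31&0.54&0.22\\
\text{on }[g(\si),\xi]&1.31&1.18&0.43&0.17
\end{array}
$$
By \eqref{der} and \eqref{coef}, $|(p^*V)^{(4)}|$ is at most $0.17K_+$ on $[0,1]$ and at most $0.22K_+$ on $[-\si,0]$. But $zV^{(4)}=t\,\big(-\si^3V^{(4)}\circ\la+(p^*V)^{(4)}\big)$, and $\la$ maps each of these two intervals into the other. Therefore
$$K_-\le4(\si^3+0.22)K_+\le1.14K_+,\qquad K_+\le4(\si^3K_-+0.17K_+)\le0.98K_+ .$$
Hence $K_+=0$. Then $V=H$ and $\om_2=\om_3=0$, so $V=0$.

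Thus none of the compact operators $\MM_t$ has spectrum on the circle $|z|=1/4$, and the number of eigenvalues outside it does not depend on $t$. For $t=0$ the nonzero eigenvalues are the roots of $q$, and exactly two of them lie outside. \qed

\subsection{Proof of Proposition \ref{rate}}
Call a map $f$ near $g$ {\it normalized} if $f(0)=1$ and $f'(0)=f'''(0)=0$. The operator $Rf(x)=f(f(f(1)x))/f(1)$ preserves this condition. On bounded holomorphic maps in a small complex $\eta$-neighborhood of $I$, it is analytic near $g$ and has the compact derivative
$$R'h=Lh+\si^{-1}h(1)\,h_0 ,$$
where $h_0=g-xg'$ and
$$Lh(x)=-\si^{-1}\big[h(g(\si x))+g'(g(\si x))\,h(-\si x)\big].$$
The functional equation gives $Lh_0=h_0$. It also gives $L(V\circ g)=(\MM V)\circ g$, because $g(\si x)=p(g(x))$.

We claim that on the space $\{h:h(0)=h'(0)=h'''(0)=0\}$ the operator $R'$ has no eigenvalue with $1/4\le|z|\le1$. Let $h$ be an eigenfunction for such a $z$. If its Taylor series at $0$ had a lowest odd term $x^i$, then $i\ge5$, and comparing coefficients would give $z=(-\si)^{i-2}$, which is too small. So $h$ is even, and $h=V\circ g$ with $V$ analytic near $I$. The even functions $h_0$ and $h$ span an $L$-invariant plane with eigenvalues $1$ and $z$. In the same way, the even eigenfunction of $R'$ for Feigenbaum's eigenvalue $4.669\ldots$, see \cite{Lan}, shows that this number is an eigenvalue of $\MM$. So $\MM$ has three eigenvalues of modulus at least $1/4$. This contradicts Proposition \ref{gap} and proves the claim.

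For each $f$ near $g$ there is a unique M\"obius map $\zeta$ near the identity such that $\zeta^{-1}\circ f\circ\zeta$ is normalized, and it depends analytically on $f$. Explicitly, if $c$ is the critical point of $f$, then $\zeta^{-1}(x)$ is the multiple of $(x-c)/(1-\tau(x-c))$ which sends $f(c)$ to $1$, where $\tau=f'''(c)/(6f''(c))$. Let $\zeta_k$ normalize $f_k$, and put $\tilde f_k=\zeta_k^{-1}\circ f_k\circ\zeta_k$.

By \eqref{ren} and (H2), $\la_k\circ f_{k+1}=f_k^2\circ\la_k+O(\beta^{2^k})$. So the M\"obius map $\tilde\ga_{k,1}/\tilde f_k(1)$, which is close to the identity, normalizes a map of the form $R\tilde f_k+O(\beta^{2^k})$. As $R\tilde f_k$ is already normalized, we obtain on a fixed smaller neighborhood of $I$
\begin{equation}\label{pseudo}
\tilde\ga_{k,1}(x)=\tilde f_k(1)\,x+O(\beta^{2^k}),\qquad\tilde f_{k+1}=R\tilde f_k+O(\beta^{2^k}).
\end{equation}
At $x=0$ the first relation gives the assertion about critical points.

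By the second relation, $u_k=\tilde f_k-g$ satisfies $u_{k+1}=R'u_k+O(\|u_k\|^2+\beta^{2^k})$. Let $\rho<1/4$ be the spectral radius of $R'$ on its stable subspace, and suppose that $\|u_k\|=O(r^k)$ with $r<1$. Summing the stable component of the recursion forward and the unstable component backward, we get $\|u_k\|=O(\tilde r^{\,k})$ for every $\tilde r>\max(r^2,\rho)$. Starting from (H2), finitely many such steps give $\|u_k\|=O(4^{-k})$. The proposition now follows from \eqref{pseudo} and from $\tilde f_k\circ\tilde\ga_{k,0}=\tilde\ga_{k,1}+O(\beta^{2^k})$. \qed

\section{Universal Defects}\label{defects}

A word $u\ne0^m$ of length $m$ can be written uniquely as $u=0^l1v$. We call $l$ its {\it depth} and $v$ its {\it type}, and put $d(v)=|I_v|$. The word $0^m$, which labels the piece containing the tip, is given depth $m$ and a special type $*$, with $d(*)=1$ and $|*|=-1$. In both cases $l=m-1-|v|$.

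For a word $v$, let $T=I_{0v}$, let $\bar t$ be its midpoint and $(s_0,s_1)$ its shape, and let $T^2$ be its image under squaring. The {\it defect} of $v$ is
\begin{equation}\label{defect}
\De(v)=\|\sh(T)-\sh(T^2)\|=\frac{|T|}{2\bar t}\,\max_i s_i(1-s_i).
\end{equation}
The second equality holds because squaring multiplies the length of a positive interval by twice its midpoint. For the special type put
$$\De(*)=\Big\|\Big(\si,\frac{1-g(\si)}{1+\si}\Big)-\big(\si^2,1-g(\si)^2\big)\Big\|=0.2517\ldots$$
The function in Theorem \ref{B} is
$$N_*(\eps)=\#\{\text{types }v:\ \De(v)>\eps\}.$$
By \eqref{defect}, $\De(v)\asymp d(v)$, and $\De(v)<0.04$ for $v\ne*$.

\begin{lem}\label{square}
If $u$ has depth $l$ and type $v$, then $|J_u|\asymp\si^ld(v)$, $|I_u|\asymp\si^{2l}d(v)$, and
$$\|\sh(J_u)-\sh(I_u)\|=\De(v)+O(\si^{2l}d(v)).$$
\end{lem}

\begin{proof}
If $v\ne*$, then $J_u=\la^l(T)$ and $I_u=g(J_u)=G(\si^{2l}T^2)$ as triples, and $G$ has bounded nonlinearity. If $v=*$, then $J_u$ is the image under $\la^l$ of the interval $I$ with subintervals $I_1,I_0$, in this order. Squaring sends these three intervals to $[0,1]$, $[0,\si^2]$ and $[g(\si)^2,1]$, and we conclude in the same way.
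\end{proof}

We now use Lalley's renewal theorem \cite[Theorem 1]{Lal}, in the following form. Let $\tau$ be a positive H\"older function on $\{0,1\}^{\mathbb N}$ which is not cohomologous to a function with values in a discrete subgroup of $\R$. Suppose that $-D\tau$ has pressure zero. Fix a sequence $\om$ and a cylinder $Z$. Then the number of words $w$ such that $w\om\in Z$ and the Birkhoff sum of $\tau$ of length $|w|$ at $w\om$ is at most $t$ is asymptotic, as $t\to\infty$, to a positive multiple of $e^{Dt}$.

\begin{prop}\label{renewal}
There is $c_*>0$ such that $N_*(\eps)\sim c_*\eps^{-D}$ as $\eps\to0$. For each $\eta>0$, all but $o(\eps^{-D})$ of the types with $\De(v)>\eps$ satisfy
$$\big|\chi|v|-\log(1/\eps)\big|\le\eta\log(1/\eps).$$
\end{prop}

\begin{proof}
Identify $\OO_g$ with $\{0,1\}^{\mathbb N}$ and put $\tau(\ga_i(x))=-\log|\ga_i'(x)|$. Suppose that $\tau$ is cohomologous, by means of a continuous function $h$, to a discrete valued function. The latter is then locally constant. Since $\la'$ is constant, $h\circ\la-h$ is locally constant on $\OO_g$. It vanishes at the fixed point $0$, hence near $0$, and so $h$ is constant near $0$. Iterating $\la$ shows that $h$ is locally constant on all of $\OO_g$. Then so is $p'$, which contradicts $p''<0$. Hence the renewal theorem applies.

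Fix $k$ and write a long word as $v=v'v''v'''$ with $|v'|=|v'''|=k$. For each $v'''$ fix a point $x\in\OO_g\cap I_{v'''}$. By \eqref{defect} and bounded nonlinearity,
$$\De(v)=C(v',v''')\,|\ga_{v'v''}'(x)|\,(1+O(\si^k)),$$
where $C(v',v''')>0$ does not depend on $v''$. Apply the renewal theorem to each of the finitely many pairs $(v',v''')$. It shows that the upper and lower limits of $\eps^DN_*(\eps)$ are positive and finite, with ratio $1+O(\si^k)$. Letting $k\to\infty$ proves the first assertion.

By \eqref{press}, the number of types of length $k$ with $\De(v)>\eps$ is $O(e^{kP(s)}\eps^{-s})$. Sum this bound over $\chi k>(1+\eta)\log(1/\eps)$ with $s=D+t$, and over $\chi k<(1-\eta)\log(1/\eps)$ with $s=D-t$. Since $P(D\pm t)=\mp\chi t+O(t^2)$, both sums are $O(\eps^{-D+\eta t/2})$ for a small fixed $t>0$.
\end{proof}

\section{Pieces Viewed from Scale $\kappa$}

From now on $n$ is large, $\kappa$ is the least integer with
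$$\beta^{2^\kappa}\le\si^{10n},$$
and $m=n-\kappa$. Note that $2^\kappa\asymp n$. For $|u|\le m$, let $X_u$ and $Y_u$ be the convex hulls of the horizontal and vertical projections of $B_u(F_\kappa)$, with the subintervals given by the words $u0$ and $u1$. The form of $F_\kappa$ gives $Y_u=X_{u-1}$. Let $u^{(i)}$ be the word $u$ with its first $i$ letters removed, and put
$$e(u)=\sum_{i=0}^{|u|}4^{-i}|I_{u^{(i)}}|,\qquad E(u)=e(u)+e(u-1).$$
Then $E(u)$ is at least as large as each of $|I_u|$, $|J_u|$ and $4^{-n}$. By \eqref{press} and \eqref{quarter}, for $0\le s\le1$,
\begin{equation}\label{Esum}
\sum_{|u|=m}E(u)^s\lesssim\sum_{i=0}^m(2\cdot4^{-s})^ie^{(m-i)P(s)}\lesssim n\,e^{mP(s)}.
\end{equation}

\begin{lem}\label{deep}
Let $|u|\le m$.
\begin{enumerate}
\item $X_u$ is a triple whose subintervals and gap are comparable to $I_u$, and $\sh(X_u)=\sh(I_u)+O(E(u))$. The same holds for $Y_u$ and $J_u$.
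\item If $u=0^l1v$, then $|y-c_\kappa|\asymp\si^l$ on $Y_u$. If $u=0^l$, then $|y-c_\kappa|\lesssim\si^l$ on $Y_u$.
\item Every point $(x,y)\in\OO_\kappa$ satisfies $x=f_\kappa(y)+O(\si^{10n})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x_k(\om)$ be the first coordinate of the point of $\OO_k$ with infinite address $\om$. Then $x_k(i\om)=\ga_{k,i}(x_{k+1}(\om))+O(\beta^{2^k})$. By Proposition \ref{rate} and contraction, $\zeta_k^{-1}(x_k(\om))$ is within $O(4^{-k})$ of the point of $\OO_g$ with the same address. Put
$$\tilde\ga_u=\tilde\ga_{\kappa,u_0}\circ\dots\circ\tilde\ga_{\kappa+|u|-1,\,u_{|u|-1}}.$$
Up to errors $O(\si^{10n})$ in the endpoints, $X_u$ is the image under $\zeta_\kappa\circ\tilde\ga_u$ of a triple which is $O(4^{-\kappa-|u|})$-close to $I$. The errors in the endpoints are negligible, because $|I_u|\ge\si^{2n}$.

For $x\in\hat I$, let $z_i(x)$ and $\tilde z_i(x)$ be the images of $x$ under the last $|u|-i$ factors of $\ga_u$ and of $\tilde\ga_u$. Contraction gives $\tilde z_i-z_i=O(4^{-i})$, and then $\log(\tilde z_i'/z_i')=O(4^{-i})$. In particular $|\tilde\ga_u'|\asymp|\ga_u'|$, which proves the comparability. By the chain rule for nonlinearities,
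$$\Big(\log\frac{\tilde\ga_u'}{\ga_u'}\Big)'=\sum_{i<|u|}\Big(\frac{\tilde\ga_{\kappa+i,u_i}''}{\tilde\ga_{\kappa+i,u_i}'}(\tilde z_{i+1})\,\tilde z_{i+1}'-\frac{\ga_{u_i}''}{\ga_{u_i}'}(z_{i+1})\,z_{i+1}'\Big)=O(e(u)).$$
Finally, $\zeta_\kappa$ changes the shape by $O(|I_u|)$. Hence $\sh(X_u)=\sh(I_u)+O(e(u))$. Applying this to $u-1$ gives the assertion for $Y_u$.

(2) For $\om=111\dots$ we have $x_k(\om)=\la_k(x_{k+1}(\om))$. By Proposition \ref{rate}, $c_\kappa=x_\kappa(\om)+O(\si^{10n})$. The point $x_\kappa(\om)$ lies in $X_{1^l1}$. Since $Y_{0^l1v}\subset X_{1^l0}$ and $Y_{0^l}=X_{1^l}$, the claim follows from (1).

(3) This follows from (H2) and $\OO_\kappa=F_\kappa(\OO_\kappa)$.
\end{proof}

\section{Sticks and Hairpins}

We first compute the precision of a piece which lies along a nearly straight curve.

\begin{lem}\label{stick}
Let $B=B_0\cup B_1$ be a piece with universal ratios $\sh^*$. Let $T$ be a triple and $t:B\to T$ a map such that $t(B_i)$ has convex hull $T_i$. Let $\Ga:T\to\R^2$ be a regular curve such that
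$$|\Ga''|\le M|\Ga'|\ \text{ on }T,\qquad|z-\Ga(t(z))|\le\eta\,|T|\max|\Ga'|\ \text{ for }z\in B.$$
Then $\pr(B)=\|\sh(T)-\sh^*\|+O(M|T|+\eta)$, with an absolute constant.
\end{lem}

\begin{proof}
Making a diameter of $B$ horizontal shows that $\pr(B)\le1$. So we may assume that $\eta'=M|T|+\eta$ is small. Then $\Ga'$ is constant up to a relative error $O(\eta')$. After a similarity, $z=(t(z),0)+O(\eta'|T|)$ on $B$.

Let $A$ be as in Definition \ref{defprec}, with rotation angle $\alpha$. One of the choices $\alpha=0,\pi$ gives $\delta=O(\eta')$ and $(s_0,s_1)=\sh(T)+O(\eta')$. This proves the upper bound. For the lower bound it suffices to consider $A$ with $\delta\le1$, and then $|\cos\alpha|\ge1/2$. Depending on the sign of $\cos\alpha$, the pair $(s_0,s_1)$ is within $O(\eta')$ of $\sh(T)$ or of $(1,1)$. Since $s_0^*+s_1^*\le1$, we have $\|(1,1)-\sh^*\|\ge\|\sh(T)-\sh^*\|$, and the lower bound follows.
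\end{proof}

Write the address of a piece $B\in\BB^n$ as $wu$, with $|w|=\kappa$ and $|u|=m$. Let $j=\sum w_i2^i\in[0,2^\kappa)$. We label $B$ by the pair $(j,u)$. Thus
$$B=\Psi(B_u(F_\kappa)),\qquad\Psi=\psi_{0,w_0}\circ\dots\circ\psi_{\kappa-1,w_{\kappa-1}}.$$
For large $n$ the map $\Psi$ is defined on $Q$, because its last $\kappa-k_0$ factors send $Q$ into a small neighborhood of $\OO_{k_0}$.

In this section $\La$ stands for a power $n^C$, where $C$ depends only on $F$ and may increase from line to line. Any constant raised to the power $\kappa$ is bounded by such a quantity.

\begin{lem}\label{squeeze}
On $Q$ we have $\|\Psi\|_{C^3}\le\La$, and the derivative of $\Psi$ has the form
$$\nabla\Psi=A\begin{pmatrix}1&0\\0&b^j\end{pmatrix},\qquad\|A\|_{C^1}\le\La,\quad\|A^{-1}\|_{C^0}\le\La .$$
\end{lem}

\begin{proof}
The map $\Psi$ is a composition of $\kappa$ maps which are uniformly bounded in $C^3$. This bounds $\|\Psi\|_{C^3}$ and the first column of $A$. Put $b_k=b^{2^k}$ and $W_k=\operatorname{diag}(b_k,1)$. Since $b_{k+1}=b_k^2$, (H1) gives
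$$\nabla\psi_{k,i}=b_k^{\,i}\,W_k\,C_{k,i}\,W_{k+1}^{-1},$$
where
$$C_{k,0}=\begin{pmatrix}b_k\di_xp_k&\di_yp_k/b_k\\0&\la_k'\end{pmatrix},\qquad C_{k,1}=\begin{pmatrix}\la_k'&0\\b_k\di_xp_k&\di_yp_k/b_k\end{pmatrix}.$$
By Lemma \ref{jac} these matrices are uniformly bounded in $C^1$. In the chain rule for $\nabla\Psi$ the inner weights $W_k$ cancel, and the scalar factors multiply to $b^j$. Also, $W_\kappa^{-1}$ fixes the vertical unit vector. Hence $\|\di_y\Psi\|_{C^1}\le\La b^j$, which bounds the second column of $A$. Finally, $|\det\nabla\psi_{k,i}|\asymp b_k^{\,i}$ by Lemma \ref{jac}, so $|\det A|\ge1/\La$.
\end{proof}

Write $f=f_\kappa$ and $c=c_\kappa$. The {\it hairpin} with index $j$ is the curve
$$\Ga(y)=\Psi(f(y),y),$$
defined on the convex hull of the vertical projection of $\OO_\kappa$. Since $\Ga'=A\cdot(f',b^j)$ and $|f'(y)|\asymp|y-c|$, Lemma \ref{squeeze} gives
\begin{equation}\label{speedG}
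|\Ga'(y)|\ge(|y-c|+b^j)/\La,\qquad\|\Ga\|_{C^3}\le\La .
\end{equation}
The next lemma says that a hairpin has at most one sharp turn. It is important that the first term carries no factor $\La$.

\begin{lem}\label{turn}
There is $t_j\in\R$ such that $|\Ga''(y)|\le\big(2/|y-t_j|+\La\big)\,|\Ga'(y)|$ for all $y$.
\end{lem}

\begin{proof}
Fix $\La$ as in \eqref{speedG}. If $|y-c|\ge\La^{-2}$, then $|\Ga''(y)|\le\La^4|\Ga'(y)|$. Let $\ell(y)=\Ga'(c)+\Ga''(c)(y-c)$, and let $t_j$ minimize $|\ell|$ on $\R$. Then $|\ell(y)|\ge|\Ga''(c)|\,|y-t_j|$. For $|y-c|\le\La^{-2}$ we have
$$|\ell(y)-\Ga'(y)|\le\La|y-c|^2\le|\Ga'(y)|,$$
so $|\ell(y)|\le2|\Ga'(y)|$. Therefore
$$|\Ga''(y)|\le|\Ga''(c)|+\La|y-c|\le\big(2/|y-t_j|+\La^2\big)|\Ga'(y)|.\qedhere$$
\end{proof}

\begin{prop}\label{precision}
Let $B\in\BB^n$ have label $(j,u)$, where $u$ has depth $l$ and type $v$. Write $d=d(v)$ and $E=E(u)$. If $j=0$, then $\pr(B)\le\La E$. If $j\ge1$, then
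\begin{align}
|\pr(B)-\De(v)|&\le\La E+\La\,d\,\min\{1,\si^l/b^j\},\label{straight}\\
\pr(B)&\le\La E+\La\,d\,b^j/\si^l,\label{folded}\\
\pr(B)&\le\La E+O\big(d+|Y_u|/\dist(Y_u,t_j)\big).\label{trans}
\end{align}
\end{prop}

\begin{proof}
If $j=0$, then $J_{wu}=\la^\kappa(J_u)$, so $\sh^*=\sh(J_u)$. If $j\ge1$, then $J_{wu}=\ga_{w-1}(I_u)$, so $\sh^*=\sh(I_u)+O(E)$. By Lemmas \ref{square} and \ref{deep}, for $j\ge1$,
\begin{equation}\label{two}
\|\sh(X_u)-\sh^*\|=O(E),\qquad\|\sh(Y_u)-\sh^*\|=\De(v)+O(\si^{2l}d+E).
\end{equation}
The same lemmas give $|Y_u|\asymp\si^ld\lesssim E$ and $|X_u|\asymp\si^{2l}d\lesssim E$.

We first apply Lemma \ref{stick} to the hairpin $\Ga$ over $T=Y_u$, with $t(\Psi(x,y))=y$. By \eqref{speedG}, $|T|\max|\Ga'|\gtrsim\si^{2n}/\La$. So by Lemma \ref{deep}(3) we may take $\eta=\La\si^{8n}\le E$. By \eqref{speedG} we may take $M=\La/b^j$, which settles the case $j=0$. If $v\ne*$, Lemma \ref{deep}(2) allows $M=\La/\si^l$ as well. With \eqref{two}, these two choices prove \eqref{straight}; for $v=*$ the bound $\La d$ is trivial. The value of $M$ given by Lemma \ref{turn} proves \eqref{trans}.

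To prove \eqref{folded} we parametrize by $x$. Let $v\ne*$, and let $y(x)$ be the inverse of $f|Y_u$. It is defined on the triple $f(Y_u)$, which is $O(\si^{10n})$-close to $X_u$. By Lemma \ref{deep}(2), $|y'|\lesssim\si^{-l}$ and $|y''|\lesssim\si^{-3l}$. By Lemma \ref{squeeze}, the curve $x\mapsto\Psi(x,y(x))$ has speed at least $1/\La$, and its second derivative is
$$\Psi_{xx}+2\Psi_{xy}\,y'+\Psi_{yy}\,(y')^2+\Psi_y\,y''=O\big(\La(1+b^j\si^{-3l})\big).$$
So Lemma \ref{stick} applies with $M|T|\le\La(\si^{2l}d+d\,b^j/\si^l)$ and $\eta\le E$, and \eqref{two} gives \eqref{folded}.

For $v=*$ use the curve $x\mapsto\Psi(x,c)$ over $X_u$, with $t(\Psi(x,y))=x$. Its speed is at least $1/\La$, and $M\le\La$. On the piece, $\Psi(x,y)-\Psi(x,c)=O(\La b^j\si^l)$, so we may take $\eta=\La b^j/\si^l$. This gives \eqref{folded} again.
\end{proof}

\section{Probabilistic Universality}

We now fix $\La=n^C$ so that Proposition \ref{precision} holds. Put
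$$a=\frac{\log\si}{\log b},\qquad M_n(\eps)=\sum_{v:\ \De(v)>\eps}\max\{n-|v|,0\}.$$

\begin{prop}\label{count}
There is $C>0$ such that for all large $n$, all $\eps\in(0,1)$ and all $s\in[0,1]$,
$$a\,M_n\big((1+\tfrac1n)\eps\big)-\mathcal R\le N_n(\eps)\le a\,M_n\big((1-\tfrac1n)\eps\big)+\mathcal R,$$
where $\mathcal R=C\eps^{-D}\log^2n+n^Ce^{nP(s)}\eps^{-s}$.
\end{prop}

\begin{proof}
By \eqref{Esum} and $2^\kappa\asymp n$, at most $n^Ce^{nP(s)}\eps^{-s}$ labels $(j,u)$ have $\La E(u)>\eps/n^2$. They are accounted for by $\mathcal R$, so we consider only the other labels. Those with $j=0$ are good. We divide those with $j\ge1$ into three regimes. Recall that the type $v$ determines both $u$ and its depth $l=n-|v|-\kappa-1$.

\smallskip\noindent
{\it The straight regime: $b^j\ge n^2\La\si^l$.} By \eqref{straight},
$$\pr(B)=\De(v)\,(1+O(n^{-2}))+O(\eps/n^2).$$
So $B$ is bad if $\De(v)>(1+\frac1n)\eps$, and good if $\De(v)\le(1-\frac1n)\eps$. Since $b\le\beta$, we have $2^\kappa\ge10an$, so all integers $1\le j\le al$ occur in labels. Hence for each type $v$ the number of labels in this regime is $a\max\{n-|v|,0\}+O(\log n)$. This is also true when $|v|\ge m$, in which case there are none. By \eqref{press}, only $O(\eps^{-D})$ types have $\De(v)>\eps/2$. So this regime produces the main terms, with an error $O(\eps^{-D}\log n)$.

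\smallskip\noindent
{\it The folded regime: $\La b^j\le\si^l$.} For a given $v$, number these $j$ in increasing order by $i=0,1,2,\dots$. By \eqref{folded}, $\pr(B)\le\eps/n^2+b^id(v)$. By \eqref{press}, the number of bad labels is at most
$$\sum_{i\ge0}\#\{v:d(v)>b^{-i}\eps/2\}\lesssim\sum_{i\ge0}b^{iD}\eps^{-D}\lesssim\eps^{-D}.$$

\smallskip\noindent
{\it The transitional regime: all other $j$.} There are $O(\log n)$ such $j$ for each $l$. By \eqref{trans}, a bad label satisfies $d(v)\gtrsim\eps$ or $|Y_u|\gtrsim\eps\dist(Y_u,t_j)$. The first alternative, which includes $v=*$, accounts for $O(\eps^{-D}\log n)$ labels. In view of \eqref{straight}, it remains to count the labels with $v\ne*$ and
\begin{equation}\label{near}
|Y_u|\gtrsim\eps\dist(Y_u,t_j),\qquad d(v)\gtrsim\eps/\La .
\end{equation}
Given $j$ and $l$, consider the union of the intervals $Y_u$ over the words $u$ of length $m$ and depth $l$. Choose a point $\hat y$ of this union nearest to $t_j$, and let $\hat v$ be the type of its interval.

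If $v=\hat v$, the second inequality in \eqref{near} gives $|v|\lesssim\log(n/\eps)$. This leaves $O(\log(n/\eps))$ values of $l$, and hence $O(\log n\cdot\log(n/\eps))=O(\eps^{-D}\log^2n)$ labels.

Otherwise write $v=v'\iota v''$, where $v'$ is the longest common prefix of $v$ and $\hat v$, and $\iota$ is a letter. Put $i=|v'|$. The gap of the triple $Y_{0^l1v'}$ separates $Y_u$ from $\hat y$. So by Lemma \ref{deep},
$$2\dist(Y_u,t_j)\ge\dist(Y_u,\hat y)\gtrsim|Y_{0^l1v'}|\asymp|Y_u|/|I_{v''}|.$$
Also $d(v)\lesssim\si^i|I_{v''}|$. Thus \eqref{near} implies
$$|I_{v''}|\gtrsim\frac{\eps}{\min\{1,\La\si^i\}}.$$
The pair $(i,v'')$ determines $l$. Then there are $O(\log n)$ choices of $j$, and each of them determines $\hat v$, hence $v'$ and $\iota$. By \eqref{press}, the number of these labels is at most a constant times
$$\log n\sum_{i\ge0}\eps^{-D}\min\{1,\La\si^i\}^D\lesssim\eps^{-D}\log^2n .\qedhere$$
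\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) If $N_*$ is continuous at $\eps$, then $M_n((1\pm\frac1n)\eps)=nN_*(\eps)+O(1)$ for large $n$. Apply Proposition \ref{count} with $s=1$, noting that $P(1)<0$.

(2) Since $\log(1/\theta)<\chi$, there is $s$ slightly larger than $D$ with $P(s)+(s-D)\log(1/\theta)<0$. For this $s$ we have $\mathcal R=o(n\eps_n^{-D})$. By Proposition \ref{renewal},
$$M_n\big((1\pm\tfrac1n)\eps_n\big)=c_*\,\eps_n^{-D}\Big(n-\frac1\chi\log\frac1{\eps_n}+o(n)\Big).$$
The last factor is comparable to $n$, so Proposition \ref{count} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{quarter}, $\theta_*>\si\ge e^{-\chi}$. So for $\theta_*\le\theta<1$, Theorem \ref{B}(2) gives
$$1-\mu(\SS_n(\theta^n))\asymp n\,2^{-n}\theta^{-Dn}=n\,(\theta_*/\theta)^{(1+D)n}\,\theta^n .$$
For large $n$ this is less than $\theta^n$ if $\theta>\theta_*$, and greater than $\theta^n$ if $\theta=\theta_*$. Decreasing $\theta$ further only strengthens the requirement \eqref{PU}.
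\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $L=\log(1/\theta)$, and let $\Phi(L)$ be the minimum in the statement. It is continuous in $L$. By Proposition \ref{precision}, every piece has $\pr(B)\lesssim\La(E(u)+d(v))$. For $0\le s\le D$ we have $P(s)\ge0$, so \eqref{press} and \eqref{Esum} give
$$N_n(\theta^n)\le n^Ce^{nP(s)}\theta^{-sn}.$$
This is the upper bound.

For $L<\chi$ we have $\Phi(L)=DL$, and the lower bound follows from Theorem \ref{B}(2). Further, $\Phi(\chi_s)=P(s)+s\chi_s$ for $0\le s\le D$, and $\Phi=\log2$ on $[\chi_0,\infty)$. By the continuity of $\Phi$ and the monotonicity of $N_n$, it remains to show that
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac1n\log N_n(e^{-Ln})\ge P(s)+s\chi_s\qquad\text{if }0\le s\le D\text{ and }L>\chi_s .
\end{equation}
Take a small $\eta$ with $0<\eta<L-\chi_s$. Put $l=\lceil\eta n\rceil$ and $k=m-l-1$. Consider the words $v$ of length $k$ all of whose prefixes $v'$ satisfy
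$$|I_{v'}|\ge e^{-\chi_s|v'|-\eta n}.$$
Apply the theorems of Birkhoff and Shannon--McMillan--Breiman to the equilibrium state with parameter $s$. They show that for large $n$ there are at least $e^{(P(s)+s\chi_s-\eta)k}$ such words.

For such a word let $u=0^l1v$, so that $u-1=1^l0v$. In $e(u)$ and $e(u-1)$, the terms with $i\le l$ add up to $O(\si^ld(v))$. The term with $i=l+1+|v'|$ is $O(4^{-l-|v'|}d(v)/|I_{v'}|)$. Since $\chi_s<\log4$ by \eqref{quarter}, this is $O((e/4)^{\eta n}d(v))$. Hence $\La E(u)=o(d(v))$. By \eqref{straight}, the piece $B$ with label $(1,u)$ has
$$\pr(B)\asymp d(v)\ge e^{-(\chi_s+\eta)n}.$$
So $\pr(B)>e^{-Ln}$ for large $n$. Letting $\eta\to0$ proves \eqref{lower}.

Finally, by the convexity of $P$, we have $\Phi(L)<P(0)=\log2$ exactly when $L<-P'(0)$. This is the last assertion of the theorem.
\end{proof}

\section*{Appendix: Open Problems}

\noindent\underline{Problem I:} What is the true order of the error term in Theorem \ref{B}(1)? It comes from the transitional regime. The relation $b^j\approx\si^l$ which defines this regime is also behind the unbounded geometry found in \cite{CLM,HLM}.

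\medskip\noindent\underline{Problem II:} For $\theta<e^{P'(0)}$, Theorem \ref{C} shows that the measure of the bad pieces does not decay exponentially. Does it tend to $1$?

\medskip\noindent\underline{Problem III:} The calculation in \S\ref{speed} is specific to period doubling. For other stationary combinatorics, is the optimal rate still determined by the period and the dimension, or can slow convergence of renormalization take over?

\section*{Nomenclature}
\begin{itemize}
\item[$b$] average Jacobian, \S1
\item[$D,\ \chi$] zero of the pressure $P$, and $-P'(D)$, \S\ref{1D}
\item[$d,\ \De$] size and defect of a type, \S\ref{defects}
\item[$E(u)$] error of the one-dimensional model, \S6
\item[$g$] one-dimensional renormalization fixed point, \S\ref{1D}
\item[$\Ga,\ t_j$] hairpin and the position of its turn, \S7
\item[$I_u,J_u$] projections of a piece of $F_*$, \S\ref{1D}
\item[$\kappa$] height at which the tower is cut, \S6
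\item[$N_n,N_*$] number of bad pieces and its universal profile, \S1, \S\ref{defects}
\item[$p,\ \la$] contractions generating the attractor of $g$, \S\ref{1D}
\item[$\sh(T)$] shape of a triple, \S\ref{prelim}
\item[$X_u,Y_u$] projections of a piece of $F_\kappa$, \S6
\end{itemize}

\end{document}
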